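# Qubit-parity interference of any order and near-unit contrast with unknown interaction phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alternating red and blue sideband pulses make a qubit interfere with an oscillator even when the phase of each pulse is unknown. A recent experiment reached visibilities of 20% and 40% in this way, for Fock separations of at most three. Must unknown phases cost contrast? We prove, in the ideal model of that experiment, that they need not. By choosing only the pulse areas, we obtain contrast $1-\epsilon$ for every value of the phases, at arbitrarily large phonon number and Fock separation. We then determine the cost in time. A superposition of two levels at least $M$ quanta apart, with phase-averaged coherence $1-\epsilon$, requires a total pulse area $\Theta(\sqrt M/\epsilon)$ when $M^{-1/3}\le\epsilon\le1/20$. At fixed accuracy this is the same scaling as with full phase control. For smaller $\epsilon$, a second construction needs only $O(M^{3/4}\epsilon^{-1/4})$, which is optimal down to $\epsilon=1/M$ for levels of comparable energy.

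---

Complex qubit-oscillator states are usually built from pulses with calibrated phases [2–4]. Singh *et al.* [1] dropped this requirement. They drove a trapped ion with alternating sideband pulses whose phases were stable but unknown, and reached $\langle\hat n\rangle\approx\Delta\hat n\approx4$. The visibility was about $0.2$ for qubit-oscillator interference and $0.4$ for internal oscillator coherence, against ideal values of $0.22$ and $0.47$. In their simulations, longer readouts with optimized areas restored the visibility, but the average contrast stayed low. Is this loss an unavoidable consequence of not knowing the phases?

In this work we show that it is avoidable with the same two interactions. The loss arises when many paths with unrelated phases end in the same level. We choose the areas so that essentially two paths survive, and the unknown phases then only shift the fringe. We also prove matching upper and lower bounds on the total area this requires. All results are analytical.

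Several ingredients have precedents. When transitions are addressed individually, pulse phases need not affect the final populations [5]. McCormick *et al.* [6] and Kovalenko *et al.* [7] prepared $|0\rangle+|n\rangle$ up to $n=18$ and $n=6$, and read it out with reversed sequences. Stable phase offsets only shift those fringes [7]. For $n>2$, however, both experiments shelve one component in a third internal level. Pulses nearly commensurate with two Rabi frequencies were used in [7], following [8], for separations one and two. Moving two components in opposite directions with $\pi$ pulses appears in a two-mode proposal of Wineland *et al.* [9]. What is new here is arbitrary separation with the two sidebands alone, with guaranteed contrast and optimal area.

**Preparation.** Write $|n\rangle$ for $|g,n\rangle$ when $n$ is even and for $|e,n\rangle$ when $n$ is odd. The sidebands couple these states into a chain [10], in which *link* $\ell$ joins levels $\ell-1$ and $\ell$. The system starts in $|0\rangle$. Pulse $j=1,\dots,N$ is blue for odd $j$ and red for even $j$, and it rotates every link $\ell\equiv j\pmod 2$:

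$$
\begin{aligned}
|\ell-1\rangle&\mapsto\cos\tfrac{\pi t_j\sqrt\ell}{2}\,|\ell-1\rangle+e^{i\varphi_j}\sin\tfrac{\pi t_j\sqrt\ell}{2}\,|\ell\rangle,\\
|\ell\rangle&\mapsto\cos\tfrac{\pi t_j\sqrt\ell}{2}\,|\ell\rangle-e^{-i\varphi_j}\sin\tfrac{\pi t_j\sqrt\ell}{2}\,|\ell-1\rangle .
\end{aligned}\tag{1}
$$

Red pulses leave the vacuum unchanged, and we then assign it to a link $\ell=0$. The area $t_j=1$ is a $\pi$ pulse on link 1, and Ref. [1] uses $t_j=1/2$. We choose the areas $t_j\ge0$ without knowing the phases. At fixed intensity, the drive time is proportional to $T=\sum_jt_j$.

A component *crosses* link $\ell$ with certainty if $t_j\sqrt\ell$ is an odd integer. It *holds* its level with certainty if $t_j\sqrt\ell$ is an even integer. A *two-arm sequence* with splitting index $K$ has

$$
t_j=\frac1{\sqrt j}\ \ (j<K),\qquad t_K=\frac1{2\sqrt K},\qquad t_j\sqrt j\ \text{ an odd integer}\ \ (j>K).\tag{2}
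$$

It climbs to level $K-1$ and splits the state equally. The upper arm then rises exactly to level $N$.

The lower arm is a prescribed path from level $K-1$ to a level $m$. At pulse $j>K$ it meets a link $k_j$ and either crosses or holds. Its error $e_j$ is the distance from $t_j\sqrt{k_j}$ to the nearest odd or even integer, respectively.

**Interference by echo measurement.** After the preparation we apply $\exp(i\theta|e\rangle\langle e|+i\Theta\hat n)$. We then repeat pulses $N,N-1,\dots,K$ with new unknown phases and measure the ground-state probability $P_g$. As in [1], scanning $\theta$ and $\Theta$ amounts to adding one common offset to the blue readout pulses and another to the red ones.

The *order* of the fringe is $D=N-m$. For odd $D$ the arms have opposite qubit states, and the fringe shows qubit-parity interference. For even $D$ it shows internal oscillator coherence.

**Interference quantification.** The contrast is $C=P_{\max}-P_{\min}$ and the visibility is $V=C/(P_{\max}+P_{\min})$. Our echo bounds hold for a scan of $\Theta$ at any fixed $\theta$. For odd $D$ they also hold for a scan of $\theta$ at any fixed $\Theta$.

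The phases are constant while a fringe is recorded. As in [1], $\langle\cdot\rangle_\varphi$ is the average over independent uniform phases. Any fixed unknown phases can be brought to this distribution by adding random offsets once. Since $V\ge C/(2-C)$, contrast $1-\epsilon$ implies visibility at least $1-2\epsilon$, also on average.

Appendix A shows that every two-arm sequence satisfies

$$
\langle C\rangle_\varphi\ \ge\ A:=\prod_j\cos^2\frac{\pi e_j}{2}\ \ge\ 1-\frac{\pi^2}{4}\sum_je_j^2,\tag{3}
$$

$$
C\ \ge\ 1-\pi^2\Big(\sum_je_j\Big)^2\quad\text{for all phases.}\tag{4}
$$

To compare arbitrary preparations $\sum_n\psi_n|n\rangle$ without reference to a readout, we use the coherence of a fixed pair of levels,

$$
\Gamma_{mn}=\big\langle\,2|\psi_m\psi_n|\,\big\rangle_\varphi .
$$

A two-arm sequence has $\Gamma_{mN}\ge\sqrt A$.

## Results

**Interference for every choice of phases.**

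*Result 1. Let $N=2^r-1$ or $N=2^r$ with $r\ge1$, and let $0<\epsilon<1$. There is a two-arm sequence of $N$ pulses with $m=0$ and $T=O(N^{5/2}\epsilon^{-1/2})$ such that, for all values of the phases:*

- *the prepared state is within $\sqrt\epsilon$ in norm of $(|0\rangle+e^{i\chi}|N\rangle)/\sqrt2$ for some $\chi$, up to a global phase;*
- *the echo fringe, of order $N$, has $C\ge1-\epsilon$.*

The proof is in Appendix B. The target state has $\langle\hat n\rangle=\Delta\hat n=N/2$. Its order is the largest that $N$ pulses can produce.

**Interference by two-pulse measurement.** The red-blue readout of [1] can also reach full contrast.

*Result 2. Let $N=4^r$ with $r\ge3$, and let $\epsilon>0$. There are preparations of $N+2$ pulses with $\langle\hat n\rangle$ and $\Delta\hat n$ both $N/2+O(1)$, for which a two-pulse readout has $C\ge1-\epsilon$ for all phases. The fringe can be chosen to approximate either $\frac12[1+\cos(\theta+\Theta+\chi)]$ or $\frac12[1+\cos(2\Theta+\chi)]$.*

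The proof is in Appendix C. These fringes do not certify long-range coherence. The measurement operator of an $L$-pulse readout connects levels at most $2L-1$ apart, since the last pulse gives range one and each earlier pulse adds two. A readout that grows with the order, such as the echo, is therefore necessary.

**The pulse area required.** For phase-averaged performance, much faster sequences exist. Define

$$
f(M,\epsilon)=\min\left\{\frac{M^{1/2}}{\epsilon},\ \frac{M^{3/4}}{\epsilon^{1/4}}\right\}.
$$

The first term is the smaller one when $\epsilon\ge M^{-1/3}$. Below, $c_1$ and $c_2$ are absolute positive constants.

*Result 3. For every $M\ge1$ and $0<\epsilon<1$ there is a two-arm sequence of order $D\ge M$, with $D$ of either prescribed parity and $m\ge N/10$, such that*

$$
\langle C\rangle_\varphi\ge1-\epsilon,\qquad\Gamma_{mN}\ge1-\epsilon,\qquad T\le c_1f(M,\epsilon).
$$

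*Result 4. Let $\epsilon\le1/20$. Suppose that a sequence of pulses (1), of any length and with any areas, has $\Gamma_{mn}\ge1-\epsilon$ for some pair with $n-m\ge M$. Assume either*

*(i) $\epsilon\ge M^{-1/3}$, or*

*(ii) $\epsilon\ge1/M$ and $m\ge n/10$.*

*Then $T\ge c_2f(M,\epsilon)$.*

The proofs are in Appendices D and E. The construction for $\epsilon\ge M^{-1/3}$ keeps the lower arm near one ninth of the height of the upper arm. A $3\pi$ pulse on the upper link is then almost a $\pi$ pulse on the lower one. The lower arm zigzags about this ratio and is turned around by occasional longer pulses. Narrow zigzags are accurate but need many turns, and this balance gives the factor $1/\epsilon$.

With known phases, the method of Law and Eberly [2] prepares $|0\rangle+|M\rangle$ exactly with $T\le2\sqrt M$. Run backwards, it empties each top level $\ell$ with an area at most $1/\sqrt\ell$. Even with known phases, $T$ must be of order at least $\sqrt M$ (Appendix E, Step 1). Thus, for $M^{-1/3}\le\epsilon\le1/20$, unknown phases cost a factor of order $1/\epsilon$, independent of $M$.

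**Short sequences.** Equation (3) already gives gains at the sizes used in [1]. Take $K=1$ and the eight areas

$$
\tfrac12,\ \tfrac1{\sqrt2},\ \tfrac7{\sqrt3},\ \tfrac12,\ \tfrac9{\sqrt5},\ \tfrac1{\sqrt6},\ \tfrac5{\sqrt7},\ \tfrac1{\sqrt8}.
$$

The lower arm holds in the vacuum, with errors below $0.042$, $0.025$ and $0.111$ at pulses 3, 5 and 7. The arms end in $|g,0\rangle$ and $|g,8\rangle$, whose equal superposition has $\langle\hat n\rangle=\Delta\hat n=4$. The eighth-order fringe has $\langle C\rangle_\varphi>0.96$, with $T\approx12.4$.

For a shorter time, take $N=12$, $K=9$ and $t_j=1/\sqrt j$ for $j\ne9$. The lower arm crosses links 8, 7 and 6, so the arms end in $|e,5\rangle$ and $|g,12\rangle$. The seventh-order fringe has

$$
\langle C\rangle_\varphi\ge\sin^2\!\Big(\tfrac\pi2\sqrt{\tfrac8{10}}\Big)\sin^2\!\Big(\tfrac\pi2\sqrt{\tfrac7{11}}\Big)\sin^2\!\Big(\tfrac\pi2\sqrt{\tfrac6{12}}\Big)>0.70 .
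$$

Here $T\approx5.4$, less than the area $6$ of the twelve-pulse preparation in [1].

## CONCLUSION

Unknown interaction phases limit neither the contrast nor the order of qubit-parity interference. They do increase the required pulse area, and Results 3 and 4 determine the increase up to constants.

The analysis assumes calibrated areas, the Lamb-Dicke couplings $\sqrt\ell$ and no decoherence, so its values should be compared with the ideal values of [1]. The constants are not optimized. The lower bound concerns superpositions of two levels prepared with the two sidebands, and it does not apply when a shelving level is available [6,7]. The optimal area remains open for $\epsilon<1/M$, and for pairs with $m<n/10$ when $\epsilon<M^{-1/3}$.

## Appendix A: Contrast of a two-arm sequence

A path is determined by its steps $\gamma_j\in\{0,\pm1\}$. By (1), its amplitude is $c(\gamma)e^{i\gamma\cdot\varphi}$ with $c(\gamma)$ real, so distinct paths give distinct Fourier components in $\varphi$.

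Only one path reaches level $N$, and $|\psi_N|=1/\sqrt2$. The lower arm gives a Fourier coefficient of $\psi_m$ of modulus $\sqrt{A/2}$. Hence $\langle|\psi_m|\rangle_\varphi\ge\sqrt{A/2}$ and $\Gamma_{mN}\ge\sqrt A$.

Now include the readout steps in $\gamma$ and the readout phases in $\varphi$. Then

$$
P_g=\sum_{\gamma,\gamma'}c(\gamma)c(\gamma')\,e^{i(\gamma-\gamma')\cdot\varphi}\,e^{i(\sigma'\theta+D'\Theta)} .
$$

The sum runs over pairs with the same even endpoint. Here $D'$ and $\sigma'\in\{0,\pm1\}$ are the differences in phonon number and qubit excitation at the end of the preparation.

Let each arm retrace its path in the readout and end at the even one of the levels $K-1,K$. Let $d$ be the upper step vector minus the lower one, and let $D,\sigma$ be the values of $D',\sigma'$ for this pair. For each $\varphi$, set the scanned phase so that

$$
\sigma\theta+D\Theta+d\cdot\varphi=\alpha\pmod{2\pi}.
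$$

In a $\Theta$ scan, average over the $D$ solutions, which removes all pairs except those with $D'=\kappa D$, $\kappa\in\mathbb Z$. In a $\theta$ scan, define $\kappa$ by $\sigma'=\kappa\sigma$. In both cases, averaging over $\varphi$ leaves only pairs with $\gamma-\gamma'=\kappa d$.

At pulse $K$ every contributing path has step 0 or 1, and $d_K=1$. Thus $\kappa\in\{0,\pm1\}$. If $\kappa=1$, then $\gamma$ enters the upper arm and follows it exactly, so $\gamma'$ is the lower arm. Their amplitudes have moduli $1/2$ and $A/2$. The averaged signal is therefore

$$
\text{const}\pm\tfrac A2\cos\alpha .
$$

Comparing $\alpha=0$ with $\alpha=\pi$ gives $\langle C\rangle_\varphi\ge A$. The last inequality in (3) follows from $\cos^2z\ge1-z^2$.

For (4), define an ideal sequence by rounding each $t_j\sqrt{k_j}$ to its target integer on the lower link. This changes the rotation of that link by at most $\pi e_j/2$ in norm, and the ideal lower arm has amplitude $1/\sqrt2$. By telescoping, the actual and ideal states differ by at most $\xi/2$ after the preparation and by at most $\xi$ after the echo, where

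$$
\xi=\frac{\pi}{\sqrt2}\sum_je_j .
$$

The ideal fringe is $(1\pm\cos\alpha)/2$. At its minimum the actual $P_g$ is at most $\xi^2$, and at its maximum at least $1-\xi^2$. This proves (4).

## Appendix B: Choice of the pulse areas

**Near a rational ratio.** Let $q$ be odd, and suppose $\delta=q\sqrt{k/j}-1$ satisfies $|\delta|\le1$.

*(B1) The area $q/\sqrt j$ crosses link $j$ exactly and link $k$ with error at most $|\delta|$. If $\delta\ne0$, some area at most $2q/(|\delta|\sqrt j)$ crosses link $j$ exactly and holds on link $k$ with error at most $|\delta|$.*

The first statement is immediate. For the second, choose a positive odd $u$ within 1 of $1/|\delta|$, so $u\le2/|\delta|$, and put $t=qu/\sqrt j$. Then $t\sqrt k=u+u\delta$ is within $|\delta|$ of one of the even integers $u\pm1$.

**At an irrational ratio.** Let $k<j$, let $x=\sqrt{k/j}$ be irrational, and let $0<\eta\le1$.

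*(B2) Some area at most $10\sqrt j/\eta$ crosses link $j$ exactly and link $k$ with error at most $\eta$.*

Put $Q=\lceil4j/\eta\rceil\le5j/\eta$. Dirichlet's theorem [11] gives coprime $p,q$ with $0\le p\le q\le Q$, $q\ge1$ and $|qx-p|<1/Q$. Since $q^2k-p^2j$ is a nonzero integer,

$$
|qx-p|\ge\frac1{j(qx+p)}\ge\frac1{2jq},
$$

so $q>Q/(2j)$.

For $0\le h<q$, the number $hx$ is within $1/Q$ of $hp/q$, and the latter runs through all multiples of $1/q$ modulo 1. Some $hx$ is therefore within $(j+1)/Q$ of $(1-x)/2$ modulo 1. Then $(2h+1)x$ is within $2(j+1)/Q\le\eta$ of an odd integer. Take $t=(2h+1)/\sqrt j$.

**Proof of Result 1.** Put $K=2^{r-1}$. Let the lower arm descend, crossing link $K-i$ at pulse $K+i$ for $1\le i<K$.

The ratio $\sqrt{(K-i)/(K+i)}$ is rational only if $K^2-i^2$ is a square. This never happens, because a power of 4 is not a sum of two positive squares: both would be even, and division by 4 descends to 1.

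Apply (B2) with $\eta=\sqrt\epsilon/(\pi K)$. After pulse $2K-1$ the arms are at $0$ and $2K-1$. We have $\sum_je_j\le\sqrt\epsilon/\pi$ and $T=O(K^{5/2}\epsilon^{-1/2})$. For $N=2K$, append a red pulse of area $1/\sqrt N$, which does not affect the vacuum. Appendix A gives both claims.

## Appendix C: Two-pulse readout

Prepare $(|0\rangle+e^{i\chi}|N\rangle)/\sqrt2$ as accurately as needed by Result 1. We use Kronecker's theorem [11]: if $\omega_1,\dots,\omega_s$ are linearly independent over $\mathbb Q$, then the points $t(\omega_1,\dots,\omega_s)$, $t>0$, are dense modulo 4.

The numbers $1,\sqrt{N+1}$ are independent. So are $\sqrt2,\sqrt N,\sqrt{N+2}$, because $N$ is a square while neither $N+2$ nor $(N+2)/2$ is. Indeed, $N+2\equiv2\pmod4$, and $2^{2r-1}+1=z^2$ forces $z\pm1$ to be powers of two, so that $r=2$.

We can therefore approximate the following pulses to any accuracy, uniformly in their phases:

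- a blue pulse $B$ with $(t,\,t\sqrt{N+1})\equiv(\frac12,\frac12)\pmod 4$;
- a red pulse $R$ with $(t\sqrt2,\,t\sqrt N,\,t\sqrt{N+2})\equiv(1,0,1)\pmod4$.

Append $B,R$ to the preparation and read out with $R,B$. The two components evolve identically in the disjoint sets of levels $\{0,1,2\}$ and $\{N,N+1,N+2\}$. Each gives the fringe $\frac12[1+\cos(2\Theta+\chi')]$, with the same $\chi'$. If both red areas are zero instead, each gives $\frac12[1+\cos(\theta+\Theta+\chi'')]$. This proves Result 2.

## Appendix D: Fast preparation sequences

By (3), it suffices to achieve $\sum_je_j^2\le4\epsilon/\pi^2$.

### 1. Area $O(M^{3/4}\epsilon^{-1/4})$

Put $I=\lceil M/2\rceil$ and $K=\lceil\pi(I+1)^{3/2}/\sqrt\epsilon\,\rceil$, so $K\ge4(I+1)$. Let the lower arm descend for $I$ pulses, using (B1) with $q=1$. This gives $D=2I+1$. For even order, append one pulse at which the lower arm holds.

At pulse $K+i$ the lower link is $K-i$, and

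$$
\frac i{2K}\le|\delta|\le\frac{2i}K .
$$

Thus $\sum_je_j^2\le4(I+1)^3/K^2\le4\epsilon/\pi^2$. The hold has area at most $4\sqrt K$, and the other pulses total at most $2\sqrt N$. Hence $T=O(\sqrt K)=O(M^{3/4}\epsilon^{-1/4})$. Also $m\ge3K/4$ and $N\le5K/4$.

This proves Result 3 when $\epsilon<M^{-1/3}$. It also covers $M<10^6$ with $\epsilon\ge M^{-1/3}$, where the two terms of $f$ are comparable.

### 2. Area $O(M^{1/2}/\epsilon)$

Assume $M\ge10^6$ and $\epsilon\ge M^{-1/3}$. Choose a power of two $K\in[5000/\epsilon,10000/\epsilon)$, so $K\le M$, and put $s_j=9k_j-j$.

*Initial descent.* While $s_j>0$, let the lower arm descend using (B2) with $\eta=1/K$. The ratios are irrational by Appendix B. This takes fewer than $K$ pulses and adds at most $1/K$ to $\sum e_j^2$. Its area is $O(K^{5/2})$, which is $O(\sqrt M/\epsilon)$ because $\epsilon^{-3/2}\le\sqrt M$. The first index $j_0$ with $s_{j_0}\le0$ has $K<j_0\le2K$ and $|s_{j_0}|<10$.

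*Zigzag.* For $j\ge j_0$, use (B1) with $q=3$, and set

$$
W_j=10+\beta j^{2/3}M^{-1/6},\qquad\beta=\sqrt\epsilon/15 .
$$

The lower arm holds if it is descending and $s_j\le-W_j$, or if it is ascending and $s_j\ge W_j$. Otherwise it crosses.

A hold reverses its direction, because the next pulse drives the link on its other side. The quantity $s_j$ changes by $-10$ per pulse during descent and by $+8$ during ascent. Since $W_j$ increases, induction gives $|s_j|\le W_j+10\le2W_j$. For $j_0\le j\le3M$ we have $W_j\le10+\sqrt j\le j/4$. Therefore $\delta_j=\sqrt{1+s_j/j}-1$ satisfies

$$
\frac{|s_j|}{3j}\le|\delta_j|\le\frac{|s_j|}{j}.
$$

*Stopping.* Stop at the first $N\ge2M$ at which the separation has the required parity. Each hold changes this parity. A stretch from $j$ to $j'$ without a hold has $8(j'-j)\le(j+j')/2$, so $N\le3M$. The final lower level is within $(20+2\sqrt N)/9+1$ of $N/9$. Thus $m\ge N/10$ and $D\ge M$.

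*Errors.* We have

$$
\sum_je_j^2\le\frac1K+\sum_{j=j_0}^{3M}\frac{4W_j^2}{j^2}\le\frac{801}K+35\beta^2<0.32\,\epsilon<\frac{4\epsilon}{\pi^2}.
$$

*Area.* The climb and the zigzag crossings total $O(\sqrt M)$. By (B1), a hold at pulse $j$ has area at most $18\sqrt j/W_j$. The next hold comes at least $W_j/5$ pulses later.

Distribute the area of each hold over the indices $i$ with $j\le i<j+W_j/5$. These sets are disjoint and have $i\le2j$. Each index receives at most

$$
\frac{90\sqrt j}{W_j^2}\le180\,\beta^{-2}M^{1/3}i^{-5/6}.
$$

Summing over $i\le6M$ gives $O(\sqrt M/\epsilon)$, which completes the proof of Result 3.

## Appendix E: Lower bound on the pulse area

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. We may take $M$ to be the final separation, since increasing $M$ preserves the hypotheses and increases $f$. Let $\nu\ge M$ be the final upper level.

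Both hypotheses give $\epsilon\ge1/M$, hence $f\le M$ and $\epsilon\nu\ge1$. It suffices to prove one of

$$
T\gtrsim M,\qquad T\gtrsim M^{1/2}/\epsilon,\qquad T\gtrsim M^{3/4}\epsilon^{-1/4}.\tag{E1}
$$

Under (i), $T\gtrsim M^{5/6}$ also suffices.

### Step 1. Speed limit

Let $w_m,w_\nu$ be the phase-averaged populations of the two final levels. Cauchy–Schwarz gives $2\sqrt{w_mw_\nu}\ge1-\epsilon$. Hence $w_m+w_\nu\ge1-\epsilon$. Since $(1-\epsilon)^2>8/9$, both populations exceed $1/3$.

During a pulse, for any phase,

$$
\Big|\frac{d\langle\hat n\rangle}{dt}\Big|\le\pi|\langle\hat a\hat\sigma_\pm\rangle|\le\pi\sqrt{\langle\hat n\rangle}.
$$

Thus $\langle\hat n\rangle\le\pi^2T^2/4$, and

$$
\nu\lesssim T^2.\tag{E2}
$$

This settles the case where $\epsilon$ exceeds a fixed constant, and the case $\nu>M^2$. From now on $\epsilon$ is sufficiently small, so that $M$ is large, and $\nu\le M^2$.

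### Step 2. Every successful sequence has two arms

Averaging over $\varphi_j$ removes the cross terms in (1). The averaged populations on each driven link are therefore exchanged with probability $\sin^2(\pi t_j\sqrt\ell/2)$. This map is doubly stochastic, so the sum of the two largest populations never increases. That sum is at least $1-\epsilon$ at all times.

We trace the two final levels backwards. Suppose that, after a pulse, two levels at distance at least two each have population at least $1/3$. They lie on different driven links. Before the pulse, each of these links had total population at least $1/3>\epsilon$. Each therefore contained one of the two largest populations, say $w$, while its other level had population $w'\le\epsilon$.

This identifies the preceding level of each arm, and whether the arm crossed or held. Let $\rho$ be the probability of the other move. The population after the pulse is $w-\rho(w-w')\ge1/3$. It follows that $w\ge1/3$ and that the arm loses at least $\rho/4$.

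The two arms together lose at most $\epsilon$, so $\sum\rho\le4\epsilon$. Moreover, $\rho=\sin^2(\pi e/2)\ge e^2$, where $e\le1$ is the crossing or holding error.

From here on, $m<n$ denote the running levels and $y=1-m/n$. Trace backwards until $n$ or $y$ first differs from its final value by a factor of at least $1.1$. Until then the separation $ny$ is at least $M/1.21$, so the tracing can continue. It cannot reach the initial state, which has only one populated level.

In the resulting *window* of pulses, $n\asymp\nu$ and $y\asymp M/\nu$. Each pulse changes $y$ by $O(1/\nu)$.

For a pulse in the window, let $k<l$ be the links of the two arms and put $x=\sqrt{k/l}$. Let $b$ and $a$ be the target integers for $t\sqrt k$ and $t\sqrt l$, and let $E$ be the sum of the two errors. Then

$$
|ax-b|\le E,\qquad\sum E^2\le8\epsilon,\qquad1-x^2=y+O(1/\nu),\qquad1-x\asymp M/\nu.\tag{E3}
$$

In particular $E<1/2$ and $0\le b\le a$. Call a pulse *active* if it moves an arm. An active pulse has $1\le a\lesssim t\sqrt\nu$.

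### Step 3. The case where $y$ changes by a factor $1.1$

The variable $y$ sweeps an interval of length $\asymp M/\nu$. Divide it into $\asymp M$ cells of length $\asymp1/\nu$, each containing the value $1-x^2$ of an active pulse. Choose one such pulse per cell. By Markov's inequality, at least half of them satisfy

$$
a\lesssim a_0:=T\sqrt\nu/M,\qquad E\lesssim\sqrt{\epsilon/M}.
$$

If one of these has $a=b$, then (E3) gives $M/\nu\lesssim\sqrt{\epsilon/M}$. With (E2), this yields $T\gtrsim M^{3/4}\epsilon^{-1/4}$.

Otherwise all of them have $1\le a-b\lesssim aM/\nu$. Since $|x^2-b^2/a^2|\le2E/a$, a given pair $(a,b)$ serves $O(1+\nu\sqrt{\epsilon/M}/a)$ cells. Counting cells and using (E2),

$$
M\lesssim\sum_{1\le a\lesssim a_0}\frac{aM}{\nu}\Big(1+\frac{\nu\sqrt{\epsilon/M}}{a}\Big)\lesssim\frac{T^2}M+T^2\sqrt{\frac\epsilon M}.
$$

This implies (E1).

### Step 4. The case where $n$ changes by a factor $1.1$

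For an active pulse, write $b/a=p/q$ in lowest terms. Since $a$ and $b$ are not both even, $a/q$ is odd. The upper arm therefore moves exactly when $q$ is odd, and the lower arm exactly when $p$ is odd. Also $|qx-p|\le E$.

Ignore inactive pulses, and divide the window into maximal *runs* with the same fraction $p/q$. Let $S$ be the number of distinct links crossed by the upper arm in a run. Summed over runs, $\sum S\gtrsim\nu$.

The *cost* of a run is the sum of $t/T+E^2/\epsilon$ over its pulses and over the next active pulse in the window, if there is one. The costs total at most 18. Call a run *cheap* if $S\ge1$ and its cost is at most $\Lambda S/\nu$. For a large enough absolute constant $\Lambda$, the cheap runs still have $\sum S\gtrsim\nu$.

Consider a cheap run. Select one pulse for each of its upper links $l=l_0+i$, $0\le i<S$, and put $E_0=\sqrt{\epsilon/\nu}$. The mean of $E^2$ over the selected pulses is $O(E_0^2)$. With primes denoting the next active pulse, cheapness also gives

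$$
q\lesssim\frac T{\sqrt\nu},\qquad t'\lesssim\frac{TS}\nu,\qquad q'\lesssim\frac{TS}{\sqrt\nu},\qquad E'\lesssim\sqrt S\,E_0.\tag{E4}
$$

*Cheap runs are short.* If $p=q$, every pulse has $E\ge1-x\gtrsim M/\nu\ge\nu^{-1/2}$. This is impossible for small $\epsilon$.

If $p=0$, then $E\ge x\gtrsim\nu^{-1/2}$ unless $k=0$, which requires even $l$. For $S\ge2$, at least a third of the selected $l$ are odd. Hence $S=1$ and the lower arm is in the vacuum.

Now let $1\le p<q$. For the selected pulses define

$$
G_i=q^2k-p^2l=l(qx-p)(qx+p),\qquad\text{so that}\quad|G_i|\lesssim\nu pE .
$$

There are two possibilities.

- If $p$ is odd, both arms move at every pulse of the run. They move in the same direction when $n-m$ is even and in opposite directions otherwise, and this parity is conserved. Thus $k=k_0\pm i$, and $G_i$ is affine in $i$ with slope of modulus at least $q^2-p^2>p$.
- If $p$ is even, the lower arm is stationary, and $k$ depends only on the parity of $i$. On each parity class, $G_i$ is affine with slope $-p^2$.

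In both cases $k$ is determined by $l$, so every pulse of the run has one of the values $G_i$. The largest modulus of an affine sequence is at most a constant times its root mean square. Bounding the terms in this way, and then comparing the extreme terms of a parity class, we obtain

$$
\max_i|G_i|\lesssim\nu pE_0,\qquad S\lesssim1+\nu E_0\lesssim\sqrt{\epsilon\nu}.\tag{E5}
$$

Every cheap run thus has $S\lesssim\sqrt{\epsilon\nu}$. Since their total is $\gtrsim\nu$, there is more than one. Fix a cheap run that is followed by another active pulse in the window.

*Changing the fraction is expensive.* The next pulse has $p'/q'\ne p/q$. If $p=0$, the lower arm is in the vacuum and $b'\ge1$. Then $k'=1$ and $t'\ge1/2$, so (E4) gives $T\gtrsim\nu\ge M$.

Suppose $p\ge1$. Each link of the next pulse differs by at most one from the corresponding link of the last pulse of the run. By (E5), $|q^2k'-p^2l'|\lesssim\nu pE_0+q^2$, and so

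$$
|qx'-p|\lesssim E_0+\frac{q^2}{\nu p}.
$$

The nonzero integer $qp'-q'p$ then gives, with (E4),

$$
1\le q'|qx'-p|+qE'\lesssim\frac{TSE_0}{\sqrt\nu}+\frac{TSq^2}{\nu^{3/2}p}.\tag{E6}
$$

By (E5), the first term is $O(T\epsilon/\sqrt\nu)$. If it is $\gtrsim1$, then $T\gtrsim\sqrt\nu/\epsilon$ and we are done. Otherwise the second term is $\gtrsim1$.

Under (ii), $y\le0.99+O(1/\nu)$ throughout the window, so $x\gtrsim1$ and $q\lesssim p$. Whenever $q\lesssim p$, the second term of (E6) is

$$
O(T^2S/\nu^2)=O\big(T^2\sqrt\epsilon/\nu^{3/2}\big).
$$

This gives $T\gtrsim\nu^{3/4}\epsilon^{-1/4}$.

It remains to treat $q\ge2p$ under (i). If $S\ge2$, then $G_1-G_0=\pm q^2-p^2$, and (E5) gives $q^2\lesssim\nu pE_0$. The second term of (E6) is then at most a constant times the first, so $T\gtrsim\sqrt\nu/\epsilon$. If $S=1$, the second term is $O(T^3/\nu^{5/2})$. Hence $T\gtrsim M^{5/6}\ge\sqrt M/\epsilon$. This completes the proof of Result 4.
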